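\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Md}{M_d(\mathbb{C})}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

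\title{The Cube Root Law for Almost Idempotent Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how far an almost idempotent quantum channel can be from the idempotent ones.
Kitaev asked whether $\|\Phi^2-\Phi\|_{cb}\leq\eta$ forces $\Phi$ to lie within $O(\sqrt{\eta})$ of an idempotent channel, or at least within a distance that tends to zero with $\eta$ uniformly in the dimension.
We show that both statements fail, and that the largest possible distance on $\Md$, $d\geq5$, is of order $\min\{1,(d\eta)^{1/3}\}$.
Moreover, the dimension can be replaced by the number of eigenvalues close to $1$.
For trace-preserving channels, the largest possible distance is of order $\min\{1,\sqrt{\eta}+d\eta\}$.
In addition, every irreducible subfactor of large index provides an almost idempotent bimodule quantum channel that is far from all idempotent channels.
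\end{abstract}

\section{Introduction}
Idempotent quantum channels describe the information that survives noise forever.
In the Heisenberg picture, a quantum channel is a normal unital completely positive map.
If it is idempotent, then its range is a C$^*$-algebra for the Choi-Effros product \cite{ChoEff77}, and the channel decodes a state of this algebra and encodes it again \cite{BNPV10}.
In physical systems, idempotence usually holds only approximately.
For example, approximate error correction and metastable open dynamics \cite{MGLG16} both lead to channels $\Phi$ for which $\Phi^2$ is close to $\Phi$.
We measure the failure of idempotence and the distance to the idempotent channels by
\begin{align*}
\eta(\Phi)&:=\|\Phi^2-\Phi\|_{cb},\\
\dist(\Phi)&:=\inf\{\|\Phi-\Psi\|_{cb}:\ \Psi\text{ is a quantum channel},\ \Psi^2=\Psi\}.
\end{align*}

Kitaev \cite{Kit24} proved that a channel $\Phi$ on $\Md$ factors through a C$^*$-algebra up to an error $O(\eta(\Phi))$, with a constant independent of $d$.
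He also gave a qubit example in which $\dist(\Phi)$ has order $\sqrt{\eta(\Phi)}$.
He left open whether $\dist(\Phi)$ is always $O(\sqrt{\eta(\Phi)})$, or is at least controlled by some function of $\eta(\Phi)$ that tends to zero and does not involve the dimension \cite[\S1]{Kit24}.
A related question, on turning an approximate fixed point of a channel into an exact one, was studied by Salzmann, Bergh and Datta \cite{SBD24}.

In this paper, we answer Kitaev's question and find the exact order of the distance.
Let $\nu(\Phi)$ be the number of eigenvalues of $\Phi$ with real part greater than $1/2$, counted with algebraic multiplicity.

\begin{theorem}[See Theorem \ref{thm:upper} and Theorem \ref{thm:lower}]\label{thm:main}
There is a universal constant $C$ such that every quantum channel $\Phi$ on $\Md$ satisfies
\begin{align*}
\dist(\Phi)\leq C\big(\min\{d,\nu(\Phi)\}\,\eta(\Phi)\big)^{1/3}.
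\end{align*}
Conversely, suppose $d\geq5$, $\ell\geq3$ and $\eta>0$.
Then there is a quantum channel $\Phi$ on $\Md$ with $\nu(\Phi)\leq\ell$, $\eta(\Phi)\leq\eta$ and
\begin{align*}
\dist(\Phi)\geq\frac{1}{100}\min\Big\{1,\big(\min\{d,\ell\}\,\eta\big)^{1/3}\Big\}.
\end{align*}
\end{theorem}

Taking $\ell=d$ and $\eta=1/d$, we see that there is no dimension-free bound.
Taking $d=5$, we see that the rate $O(\sqrt{\eta})$ fails even in a fixed dimension.
On the other hand, the upper bound is independent of the dimension as long as $\nu(\Phi)$ stays bounded, that is, when there are only a few long-lived observables.
To our knowledge, neither estimate has appeared before.
We do not determine the optimal exponent for $d\leq4$ or $\ell\leq2$.

The law changes when the channel also preserves the trace.

\begin{theorem}[See Theorem \ref{thm:trace upper} and Theorem \ref{thm:trace lower}]\label{thm:main trace}
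Suppose $d\geq2$ and $\eta>0$.
The supremum of $\dist(\Phi)$ over the trace-preserving quantum channels $\Phi$ on $\Md$ with $\eta(\Phi)\leq\eta$ lies between two universal positive multiples of $\min\{1,\sqrt{\eta}+d\eta\}$.
The upper bound is achieved by trace-preserving conditional expectations.
\end{theorem}

The term $d\eta$ comes from the Jones projection, and the same construction works for subfactors.

\begin{theorem}[See Theorem \ref{thm:Jones}]\label{thm:main subfactor}
Suppose $\cN\subseteq\cM$ is an irreducible subfactor of type II$_1$ with finite index $\mu$, and $\cM_1$ is its basic construction.
Then there is a trace-preserving $\cN$-$\cN$-bimodule quantum channel $\Phi$ on $\cM_1$, a product of two conditional expectations, such that
\begin{align*}
\eta(\Phi)\leq\frac{4}{\mu},\qquad \dist(\Phi)\geq\frac16\Big(1-\frac{9}{\mu}\Big).
\end{align*}
\end{theorem}

Our method resembles an argument in the work of Huang, Jiang, Liu and Wu on phase groups \cite{HJLW24}.
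In \cite[Lemma 3.8]{HJLW24}, they attach to a peripheral eigenvector an operator $T$ that measures its failure to commute, up to the phase, with a dilation of the channel.
The Kadison-Schwarz inequality and a faithful invariant state show that an expectation of $T^*T$ vanishes, and the Pimsner-Popa inequality \cite{PimPop86} then gives $T=0$.
We use the Pimsner-Popa inequality as they do, but quantitatively.
In our setting the defect is small only in the encoded states, and these need not be faithful.
We discard a part of weight $\delta$ from each encoded state.
On the remaining support, the Pimsner-Popa inequality bounds the defect in norm by $O(\sqrt{\nu\eta/\delta})$.
Balancing this against $\delta$ gives the cube root.
An exact argument of a similar kind gives the lower bounds.

The upper bounds use Kitaev's factorization theorem, which we quote as Theorem \ref{thm:Kitaev}.
The lower bounds do not use it.
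Our examples resemble two known phenomena: approximate quantum Markov chains can be far from exact ones \cite{ILW08}, and deleting one dimension from a representation can give an approximate representation that is hard to correct \cite{BecLub20}.

There are four further sections.
In \S\ref{sec:prelim}, we recall supports of idempotent channels, Kitaev's factorization and the Pimsner-Popa inequality.
In \S\ref{sec:rounding}, we round approximate retractions to exact ones and obtain the upper bound in Theorem \ref{thm:main}.
In \S\ref{sec:lower}, we construct channels that attain this bound.
In \S\ref{sec:trace}, we treat trace-preserving channels and subfactors.

\section{Almost Idempotent Quantum Channels}\label{sec:prelim}
Throughout, a quantum channel is a normal unital completely positive map between von Neumann algebras.
It has completely bounded norm $1$ and satisfies the Kadison-Schwarz inequality $\Phi(x^*x)\geq\Phi(x)^*\Phi(x)$.
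For a linear map, $\|\cdot\|$ denotes the operator norm, which is at most $\|\cdot\|_{cb}$.
We write $\Tr$ for the unnormalized trace, and we identify a density matrix $\sigma$ with the state $y\mapsto\Tr(\sigma y)$.
Inner products are linear in the second variable.

\subsection{Supports of idempotent channels}
The support of a quantum channel $\Psi$ on $\cA$ is the smallest projection $p$ with $\Psi(p)=\one$.
It satisfies $\Psi(x)=\Psi(px)=\Psi(xp)$ for all $x\in\cA$.
For $x\geq0$, we have $\Psi(x)=0$ if and only if $pxp=0$.

The next lemma is known, and part (ii) is the Choi-Effros identity \cite{ChoEff77}.
Our proof resembles the argument of \cite[Lemma 3.8]{HJLW24}.

\begin{lemma}\label{lem:support}
Suppose $\Psi$ is an idempotent quantum channel on $\cA$ with support $p$.
Let $a\in\Psi(\cA)$ and $x\in\cA$.
Then the following statements hold.
\begin{enumerate}[(i)]
\item $\Psi(xa)p=\Psi(x)ap$.
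\item $\Psi(xa)=\Psi(\Psi(x)a)$.
\item $pa=ap$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi=V^*\rho(\cdot)V$ be a Stinespring dilation, and let $T=\rho(a)V-Va$.
Since $\Psi(a)=a$, we have $T^*T=\Psi(a^*a)-a^*a$.
Hence $\Psi(T^*T)=0$, and so $Tp=0$.
Multiplying by $V^*\rho(x)$ on the left gives (i).
Applying $\Psi$ to (i) gives (ii).

Now take $x=a^*(\one-p)$.
Then $\Psi(x)=0$, so $\Psi(a^*(\one-p)a)=0$ by (ii).
Thus $(\one-p)ap=0$.
The same holds for $a^*$, which proves (iii).
\end{proof}

\subsection{Approximate retractions}
\begin{definition}
Suppose $\Delta:\cB\to\cA$ and $\Upsilon:\cA\to\cB$ are quantum channels.
We call $(\Delta,\Upsilon)$ an {\sl $\varepsilon$-retraction} of $\cA$ onto $\cB$ if $\|\Upsilon\Delta-\id\|\leq\varepsilon$.
\end{definition}

\begin{remark}\label{rem:defect}
For $\Phi=\Delta\Upsilon$ we have $\Phi^2-\Phi=\Delta(\Upsilon\Delta-\id)\Upsilon$.
Hence $\eta(\Phi)\leq\|\Upsilon\Delta-\id\|_{cb}$, and a $0$-retraction gives an idempotent channel.
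If $\cB$ is finite-dimensional and commutative, then $\Upsilon\Delta$ is a stochastic matrix, and
\begin{align*}
\|\Upsilon\Delta-\id\|_{cb}=\|\Upsilon\Delta-\id\|=2\max_j\big(1-(\Upsilon\Delta)_{jj}\big).
\end{align*}
\end{remark}

Kitaev's factorization theorem is a converse.

\begin{theorem}[\S12, \cite{Kit24}]\label{thm:Kitaev}
There are universal constants $\eta_0>0$ and $C_0\geq1$ with the following property.
Suppose $\Phi$ is a quantum channel on $\Md$ with $\eta(\Phi)\leq\eta_0$.
Then there exist a finite-dimensional C$^*$-algebra $\cB$ and quantum channels $\Delta:\cB\to\Md$, $\Upsilon:\Md\to\cB$ such that
\begin{align*}
\|\Delta\Upsilon-\Phi\|_{cb}\leq C_0\,\eta(\Phi),\qquad
\|\Upsilon\Delta-\id\|_{cb}\leq C_0\,\eta(\Phi).
\end{align*}
\end{theorem}

The dimension of $\cB$ can be read from the spectrum.

\begin{lemma}\label{lem:count}
Suppose $\Phi$ is a quantum channel on $\Md$, and $(\Delta,\Upsilon)$ is an $\varepsilon$-retraction of $\Md$ onto a finite-dimensional $\cB$ with $\|\Phi-\Delta\Upsilon\|\leq\varepsilon$.
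If $\eta(\Phi)+3\varepsilon<1/4$, then $\nu(\Phi)=\dim\cB$.
\end{lemma}
\begin{proof}
The maps $\Delta\Upsilon$ and $\Upsilon\Delta$ have the same nonzero eigenvalues, with multiplicities.
All eigenvalues of $\Upsilon\Delta$ are within $\varepsilon$ of $1$, so $\nu(\Delta\Upsilon)=\dim\cB$.

For $0\leq t\leq1$, the channel $\Theta_t=(1-t)\Phi+t\Delta\Upsilon$ satisfies $\|\Theta_t^2-\Theta_t\|\leq\eta(\Phi)+3\varepsilon<1/4$.
Since $|z^2-z|\geq1/4$ on the line $\operatorname{Re}z=1/2$, no eigenvalue of $\Theta_t$ meets this line.
Hence $\nu(\Theta_t)$ is constant.
\end{proof}

We next record what a nearby idempotent channel forces on an approximate retraction.

\begin{lemma}\label{lem:test}
Suppose $(\Delta,\Upsilon)$ is an $\varepsilon$-retraction of $\cA$ onto $\cB$, and $\Psi$ is an idempotent quantum channel on $\cA$ with support $p$.
Let $\Phi=\Delta\Upsilon$ and $r=\|\Psi-\Phi\|$.
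Let $a=\Upsilon(x)$ with $\|x\|\leq1$.
Then the following statements hold.
\begin{enumerate}[(i)]
\item $\|\Phi(\one-p)\|\leq r$.
\item $\|[p,\Delta(a)]\|\leq r$.
\item If $a$ is unitary, then $p\big(\one-\Delta(a)^*\Delta(a)\big)p\leq(5r+2\varepsilon)p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This holds because $\Psi(\one-p)=0$.

(ii) Let $b=\Psi(x)$.
Then $\|b\|\leq1$ and $\|b-\Delta(a)\|\leq r$.
By Lemma \ref{lem:support}, $p$ commutes with $b$.
It remains to note that $\|[p,y]\|=\|py(\one-p)-(\one-p)yp\|\leq\|y\|$ for every $y$.

(iii) We have $\|\Upsilon(b)-a\|\leq r+\varepsilon$.
By the Kadison-Schwarz inequality,
\begin{align*}
\Upsilon(b^*b)\geq\Upsilon(b)^*\Upsilon(b)\geq(1-2r-2\varepsilon)\one.
\end{align*}
Applying $\Delta$ and replacing $\Phi$ by $\Psi$, we obtain $\Psi(b^*b)\geq(1-3r-2\varepsilon)\one$.
By Lemma \ref{lem:support} (i), $pb^*bp=p\Psi(b^*b)p$.
The claim follows from $\|b^*b-\Delta(a)^*\Delta(a)\|\leq2r$.
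\end{proof}

\subsection{Pimsner-Popa inequality}
Suppose $\cB=\bigoplus_jM_{k_j}(\mathbb{C})$ and $\pi$ is a unital representation of $\cB$ on a finite-dimensional Hilbert space $\cK$.
For $y\in B(\cK)$, we put
\begin{align*}
\overline{y}=\int\pi(u)y\pi(u)^*\,du,
\end{align*}
where $du$ is the Haar probability measure on the unitary group of $\cB$.
This is the trace-preserving conditional expectation onto $\pi(\cB)'$.
We need the following case of the Pimsner-Popa inequality \cite{PimPop86}.

\begin{lemma}\label{lem:PP}
Suppose $y\in B(\cK)$ is positive.
Then $y\leq(\dim\cB)\,\overline{y}$.
\end{lemma}
\begin{proof}
Let $e^j_{\alpha\beta}$ be the images under $\pi$ of the matrix units of $\cB$.
Then $\overline{y}=\sum_{j,\alpha,\beta}k_j^{-1}e^j_{\alpha\beta}ye^j_{\beta\alpha}$.
For $\xi\in\cK$, the Cauchy-Schwarz inequality gives
\begin{align*}
\|y^{1/2}\xi\|^2
=\Big\|\sum_{j,\alpha}y^{1/2}e^j_{\alpha\alpha}\xi\Big\|^2
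\leq\Big(\sum_{j,\alpha}k_j\Big)\sum_{j,\alpha}k_j^{-1}\|y^{1/2}e^j_{\alpha\alpha}\xi\|^2
\leq(\dim\cB)\langle\xi,\overline{y}\xi\rangle.
\end{align*}
This proves the lemma.
\end{proof}

\section{Rounding of Approximate Retractions}\label{sec:rounding}
In this section, we perturb an $\varepsilon$-retraction of a matrix algebra to a $0$-retraction.
We first make $\Upsilon$ a bimodule map on a dilation space.
We then truncate the encoded states and move their support back into the original space.

\subsection{Bimodule maps on the dilation}
\begin{notation}\label{not:dilation}
Let $\cH=\mathbb{C}^d$, and let $(\Delta,\Upsilon)$ be an $\varepsilon$-retraction of $B(\cH)$ onto $\cB=\bigoplus_jM_{k_j}(\mathbb{C})$, where $\varepsilon<1$.
We fix a finite-dimensional Stinespring dilation
\begin{align*}
\Delta(a)=D^*\pi(a)D,\qquad
\cK=\bigoplus_j\mathbb{C}^{k_j}\otimes F_j,\qquad
\pi(a)=\bigoplus_ja_j\otimes\one,
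\end{align*}
where $D:\cH\to\cK$ is an isometry.
We put $q=\one-DD^*$ and write $\overline{q}=\bigoplus_j\one\otimes Q_j$.
For a family $\sigma=(\sigma_j)$ of density matrices on the spaces $F_j$, we define a channel $\Gamma_\sigma:B(\cK)\to\cB$ by
\begin{align*}
\Gamma_\sigma(y)_j=(\id\otimes\sigma_j)(y_{jj}),
\end{align*}
where $y_{jj}$ is the compression of $y$ to $\mathbb{C}^{k_j}\otimes F_j$.
\end{notation}

Note that $\Gamma_\sigma(\pi(a)y\pi(b))=a\Gamma_\sigma(y)b$ for $a,b\in\cB$, and that
\begin{align}\label{eq:states}
\|\Gamma_\sigma-\Gamma_{\sigma'}\|_{cb}\leq\max_j\|\sigma_j-\sigma_j'\|_1.
\end{align}
The first estimate below is a form of the information-disturbance tradeoff \cite{KSW08}.
The second says that the encoded states barely see the complement of $D\cH$.

\begin{proposition}\label{prop:bimodule}
In the setting of Notation \ref{not:dilation}, there is a family $\sigma$ such that
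\begin{align*}
\|\Upsilon-\Gamma_\sigma(D\,\cdot\,D^*)\|_{cb}\leq2\sqrt{2\varepsilon},\qquad
\Tr(\sigma_jQ_j)\leq2\varepsilon\quad\text{for all }j.
\end{align*}
\end{proposition}
\begin{proof}
Let $\widetilde\Upsilon(y)=\Upsilon(D^*yD)$ for $y\in B(\cK)$.
This is a quantum channel with
\begin{align*}
\widetilde\Upsilon\pi=\Upsilon\Delta,\qquad\widetilde\Upsilon(q)=0,\qquad\widetilde\Upsilon(DxD^*)=\Upsilon(x).
\end{align*}
Fix $j$, and write $\widetilde\Upsilon(y)_j=W^*(y\otimes\one)W$ with an isometry $W:\mathbb{C}^{k_j}\to\cK\otimes L$.
We average the operators $(\pi(u)\otimes\one)Wu_j^*$ and put
\begin{align*}
W_0=\int(\pi(u)\otimes\one)Wu_j^*\,du.
\end{align*}
Then $(\pi(a)\otimes\one)W_0=W_0a_j$ for all $a\in\cB$.
Hence $W_0\xi=\xi\otimes\zeta$ for a vector $\zeta\in F_j\otimes L$ with $\|\zeta\|\leq1$.
Moreover,
\begin{align*}
\|W^*W_0-\one\|=\Big\|\int\big(\Upsilon\Delta(u)-u\big)_j\,u_j^*\,du\Big\|\leq\varepsilon.
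\end{align*}
Thus $\zeta\neq0$, and the isometry $V=W_0/\|\zeta\|$ satisfies
\begin{align*}
(W-V)^*(W-V)=2\cdot\one-2\operatorname{Re}W^*V\leq2\varepsilon\one.
\end{align*}

Let $\sigma_j$ be the reduced density matrix of $\zeta/\|\zeta\|$ on $F_j$.
Then $\Gamma_\sigma(y)_j=V^*(y\otimes\one)V$.
Doing this for every $j$, we obtain $\|\widetilde\Upsilon-\Gamma_\sigma\|_{cb}\leq2\sqrt{2\varepsilon}$, which gives the first estimate.

Since $(q\otimes\one)W=0$, we have $\|(q\otimes\one)V\|^2\leq2\varepsilon$.
Hence $\Gamma_\sigma(q)\leq2\varepsilon\one$, and so $\Gamma_\sigma(\overline{q})=\int u\Gamma_\sigma(q)u^*\,du\leq2\varepsilon\one$.
This is the second estimate.
\end{proof}

\subsection{Truncation of the encoded states}
Cutting $\sigma_j$ by a spectral projection of $Q_j$ would cost the square root of the discarded weight.
The next lemma avoids this loss.

\begin{lemma}\label{lem:truncate}
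Suppose $\sigma$ is a density matrix, $Q\geq0$, $\alpha>0$ and $0<\delta<1$.
If $\Tr(\sigma Q)\leq\alpha\delta$, then there is a density matrix $\sigma'$ with support projection $P$ such that
\begin{align*}
PQP\leq\alpha P,\qquad\|\sigma-\sigma'\|_1\leq2\delta.
\end{align*}
\end{lemma}
\begin{proof}
Let $h=\sigma^{1/2}(Q-\alpha\one)\sigma^{1/2}$, and let $f$ be the spectral projection of $h$ for $(-\infty,0]$.
Since $\Tr((\one-f)h)\geq0$, we have
\begin{align*}
\alpha\Tr((\one-f)\sigma)\leq\Tr\big((\one-f)\sigma^{1/2}Q\sigma^{1/2}\big)\leq\Tr(\sigma Q)\leq\alpha\delta.
\end{align*}
Hence $\sigma_0=\sigma^{1/2}f\sigma^{1/2}$ satisfies $0\leq\sigma_0\leq\sigma$ and $\Tr\sigma_0\geq1-\delta$.
Put $\sigma'=\sigma_0/\Tr\sigma_0$.
Then $\|\sigma-\sigma'\|_1\leq\|\sigma-\sigma_0\|_1+\|\sigma_0-\sigma'\|_1\leq2\delta$.

Every vector in the range of $\sigma'$ has the form $\xi=\sigma^{1/2}f\zeta$.
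For such a vector, $\langle\xi,(Q-\alpha\one)\xi\rangle=\langle f\zeta,hf\zeta\rangle\leq0$.
Thus $PQP\leq\alpha P$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Suppose $D:\cH\to\cK$ is an isometry and $q=\one-DD^*$.
Let $P$ be a projection on $\cK$ with $\|PqP\|\leq\theta^2$, where $0\leq\theta<1$.
Then there is an isometry $D':\cH\to\cK$ such that $P\cK\subseteq D'\cH$ and $\|D-D'\|\leq\sqrt2\,\theta$.
\end{lemma}
\begin{proof}
Let $G=D^*P$, with polar decomposition $G=U|G|$.
Since $G^*G=P-PqP\geq(1-\theta^2)P$, we have $U^*U=P$ and $|G|\geq(1-\theta^2)P$.
Define
\begin{align*}
D'=U^*+D(\one-UU^*).
\end{align*}
As $PD=|G|U^*$, we have $PD(\one-UU^*)=0$.
So the two summands have orthogonal ranges, and $D'$ is an isometry.
From $D'U=P$ we get $P\cK\subseteq D'\cH$.
Finally, $D-D'=(DU-P)U^*$ and
\begin{align*}
(DU-P)^*(DU-P)=2P-2|G|\leq2\theta^2P.
\end{align*}
This gives the norm estimate.
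\end{proof}

\subsection{The cube root bound}
We can now round an approximate retraction.

\begin{theorem}\label{thm:rounding}
Suppose $(\Delta,\Upsilon)$ is an $\varepsilon$-retraction of $\Md$ onto a finite-dimensional C$^*$-algebra $\cB$.
Let $m=\min\{d,\dim\cB\}$ and $\delta=(m\varepsilon)^{1/3}$.
If $\delta\leq1/3$, then there is a $0$-retraction $(\Delta',\Upsilon')$ of $\Md$ onto $\cB$ with
\begin{align*}
\|\Delta-\Delta'\|_{cb}\leq6\delta,\qquad\|\Upsilon-\Upsilon'\|_{cb}\leq10\delta.
\end{align*}
\end{theorem}
\begin{proof}
We may assume $\varepsilon>0$.
We use Notation \ref{not:dilation} and the family $\sigma$ of Proposition \ref{prop:bimodule}.
Put $\alpha=2\varepsilon/\delta$, so that $m\alpha=2\delta^2$ and $\alpha\leq1/2$.
By Lemma \ref{lem:truncate}, there are density matrices $\sigma_j'$ with supports $P_j$ such that $P_jQ_jP_j\leq\alpha P_j$ and $\|\sigma_j-\sigma'_j\|_1\leq2\delta$.
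The projection $P=\bigoplus_j\one\otimes P_j$ belongs to $\pi(\cB)'$, and $P\overline{q}P\leq\alpha P$.

We estimate $PqP$ in two ways.
By Lemma \ref{lem:PP}, we have $\|PqP\|\leq\alpha\dim\cB$.
On the other hand, $\Tr(Pq)=\Tr(P\overline{q})\leq\alpha\Tr P$, and so
\begin{align*}
\Tr P=\Tr(Pq)+\Tr(D^*PD)\leq\tfrac12\Tr P+d.
\end{align*}
Thus $\Tr P\leq2d$, and $\|PqP\|\leq\Tr(Pq)\leq2\alpha d$.
Together, these estimates give
\begin{align*}
\|PqP\|\leq2m\alpha=(2\delta)^2<1.
\end{align*}
By Lemma \ref{lem:tilt}, there is an isometry $D'$ with $D'D'^*P=P$ and $\|D-D'\|\leq2\sqrt2\,\delta$.

Define the completely positive maps
\begin{align*}
\Delta'(a)=D'^*\pi(a)D',\qquad\Upsilon'(x)=\Gamma_{\sigma'}(D'xD'^*).
\end{align*}
Since $\Gamma_{\sigma'}(y)=\Gamma_{\sigma'}(PyP)$, we have
\begin{align*}
\Upsilon'\Delta'(a)=\Gamma_{\sigma'}\big(PD'D'^*\pi(a)D'D'^*P\big)=\Gamma_{\sigma'}(P\pi(a)P)=a.
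\end{align*}
The map $\Delta'$ is unital, and hence so is $\Upsilon'$.
Therefore $(\Delta',\Upsilon')$ is a $0$-retraction.

We have $\|\Delta-\Delta'\|_{cb}\leq2\|D-D'\|\leq6\delta$.
By Proposition \ref{prop:bimodule}, Equation \eqref{eq:states} and $\varepsilon\leq\delta^2/3$,
\begin{align*}
\|\Upsilon-\Upsilon'\|_{cb}\leq2\sqrt{2\varepsilon}+2\delta+2\|D-D'\|\leq2\delta+2\delta+6\delta.
\end{align*}
This completes the argument.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that every quantum channel $\Phi$ on $\Md$ satisfies
\begin{align*}
\dist(\Phi)\leq C\big(\min\{d,\nu(\Phi)\}\,\eta(\Phi)\big)^{1/3}.
\end{align*}
\end{theorem}
\begin{proof}
Let $m=\min\{d,\nu(\Phi)\}$, $\eta=\eta(\Phi)$ and $\varepsilon=C_0\eta$.
Note that $m\geq1$, since $\Phi(\one)=\one$.
If $\eta>\eta_0$ or $m\varepsilon>1/27$, then the claim follows from $\dist(\Phi)\leq2$.

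Otherwise, take $\cB$, $\Delta$ and $\Upsilon$ from Theorem \ref{thm:Kitaev}.
Since $\eta+3\varepsilon\leq4/27<1/4$, Lemma \ref{lem:count} gives $\dim\cB=\nu(\Phi)$.
By Theorem \ref{thm:rounding}, there is an idempotent channel $\Delta'\Upsilon'$ with
\begin{align*}
\|\Phi-\Delta'\Upsilon'\|_{cb}\leq\varepsilon+16(m\varepsilon)^{1/3}\leq17(C_0m\eta)^{1/3}.
\end{align*}
The theorem follows.
\end{proof}

\begin{remark}
The map $\pi\Gamma_\sigma$ is an idempotent channel on $B(\cK)$.
By Theorem \ref{thm:Kitaev} and Proposition \ref{prop:bimodule}, its compression $x\mapsto D^*\pi\Gamma_\sigma(DxD^*)D$ is within $O(\sqrt{\eta(\Phi)})$ of $\Phi$ in every dimension.
So the factor $m$ and the exponent $1/3$ both arise from the requirement that the idempotent act on the original space.
\end{remark}

\section{Lower Bounds for Measure-and-Prepare Channels}\label{sec:lower}
In this section, we show that Theorem \ref{thm:upper} is optimal, even for channels that factor through a commutative algebra.
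In the example, each of $n$ encoded states has weight $s$ on a vector $z_j$.
The uniform superposition of the $z_j$ is coupled, with amplitude $s$, to a vector $g$ on which the measurement is not sharp.
A nearby idempotent must either drop the vectors $z_j$ or remove the coupling, and each choice costs order $s$.
The probability of a decoding error is only of order $s^3/n$.

\begin{notation}\label{not:example}
Let $n\geq1$, $d\geq2n+3$, $0<s\leq1/10$ and $c=\sqrt{1-s^2}$.
We choose orthonormal vectors
\begin{align*}
x_1,\ldots,x_n,\quad z_1,\ldots,z_n,\quad y_+,\quad y_-,\quad g
\end{align*}
in $\mathbb{C}^d$, and put
\begin{align*}
v=n^{-1/2}\sum_{j=1}^nz_j,\qquad S=\one-(1-c)\kb{v}{v}.
\end{align*}
Let $\cB$ be the algebra of functions on $\{1,\ldots,n,+,-\}$, with minimal projections $\chi_1,\ldots,\chi_n,\chi_+,\chi_-$.
Let $\iota:\cB\to\Md$ be the $*$-homomorphism determined by
\begin{align*}
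\iota(\chi_j)=\kb{x_j}{x_j}+\kb{z_j}{z_j},\qquad
\iota(\chi_-)=\kb{y_-}{y_-},\qquad
\iota(\one)=\one-\kb{g}{g}.
\end{align*}
In particular, $y_+$ lies in the range of $\iota(\chi_+)$.
For $a\in\cB$ and $b\in\Md$, we define
\begin{align*}
\Delta(a)&=S\iota(a)S+\frac{a_+}{2}\kb{g+sv}{g+sv}+\frac{a_-}{2}\kb{g-sv}{g-sv},\\
\Upsilon(b)_j&=(1-s)\langle x_j,bx_j\rangle+s\langle z_j,bz_j\rangle,\qquad
\Upsilon(b)_\pm=\langle y_\pm,by_\pm\rangle.
\end{align*}
\end{notation}

Both maps are completely positive, and $\Upsilon$ is unital.
Since $S\iota(\one)S=\one-\kb{g}{g}-s^2\kb{v}{v}$, the map $\Delta$ is unital as well.
Note that $\Upsilon\iota=\id$.

\begin{proposition}\label{prop:example}
Suppose $\Phi=\Delta\Upsilon$ is given by Notation \ref{not:example}.
Then the following statements hold.
\begin{enumerate}[(i)]
\item $\eta(\Phi)\leq4s^3/n$ and $\nu(\Phi)=n+2$.
\item $\|\Phi-\Psi\|>s/10$ for every idempotent quantum channel $\Psi$ on $\Md$.
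\end{enumerate}
\end{proposition}
\begin{proof}
(i) The diagonal entries of $\Upsilon\Delta$ at $+$ and $-$ equal $1$.
Since $1-c\leq s^2$, the entry at $j$ is
\begin{align*}
1-s+s|\langle z_j,Sz_j\rangle|^2=1-s+s\Big(1-\frac{1-c}{n}\Big)^2\geq1-\frac{2s^3}{n}.
\end{align*}
By Remark \ref{rem:defect}, $(\Delta,\Upsilon)$ is an $\varepsilon$-retraction with $\varepsilon=4s^3/n$, and $\eta(\Phi)\leq\varepsilon$.
Lemma \ref{lem:count} gives $\nu(\Phi)=n+2$.

(ii) Suppose that $r=\|\Phi-\Psi\|\leq s/10$, and let $p$ be the support of $\Psi$.
Since $\Upsilon\iota=\id$, Lemma \ref{lem:test} applies to every $a\in\cB$ with $\|a\|\leq1$.

We first show that each $z_j$ is close to the range of $p$.
By Lemma \ref{lem:test} (i),
\begin{align*}
s\|(\one-p)z_j\|^2\leq\Upsilon(\one-p)_j=\langle x_j,\Phi(\one-p)x_j\rangle\leq r.
\end{align*}
Hence
\begin{align}\label{eq:z}
\|pz_j\|^2\geq0.9\quad\text{for }1\leq j\leq n.
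\end{align}

Next we show that $pg$ is small.
Take the self-adjoint unitary $u=\one-2\chi_-$, and put $h=g-sv$.
Then $\Delta(\chi_-)=\kb{y_-}{y_-}+\frac12\kb{h}{h}$ with $\|h\|^2=1+s^2$, so
\begin{align*}
\one-\Delta(u)^2=4\big(\Delta(\chi_-)-\Delta(\chi_-)^2\big)=(1-s^2)\kb{h}{h}.
\end{align*}
By Lemma \ref{lem:test} (iii), $(1-s^2)\|ph\|^2\leq5r+8s^3\leq0.058$.
Thus $\|ph\|\leq0.25$ and $\|pg\|\leq0.35$.

We now pass from $g$ to $v$.
Let $R=\kb{g}{v}+\kb{v}{g}$ and $Y=\iota(\chi_+-\chi_-)$.
Then
\begin{align*}
Z:=\Delta(\chi_+-\chi_-)=Y+sR.
\end{align*}
Since $YR=RY=0$, $Y^3=Y$ and $R^3=R$, we have $Z-Z^3=(s-s^3)R$.
Lemma \ref{lem:test} (ii) gives $\|[p,Z]\|\leq r$, and hence $\|[p,Z^3]\|\leq3r$.
Therefore
\begin{align*}
\|[p,R]\|\leq\frac{4r}{s-s^3}\leq0.41.
\end{align*}
As $v=Rg$, it follows that $\|pv\|\leq\|pg\|+\|[p,R]\|\leq0.76$.

Finally, let $a\in\cB$ have $a_+=a_-=0$ and $a_j\in\{1,-1\}$ for $1\leq j\leq n$.
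Put $v_a=n^{-1/2}\sum_ja_jz_j$.
Then $\Delta(a)v=cSv_a$, so $\|\Delta(a)v-v_a\|\leq2(1-c)\leq0.02$.
By Lemma \ref{lem:test} (ii),
\begin{align*}
\|pv_a\|\leq\|p\Delta(a)v\|+0.02\leq\|pv\|+r+0.02\leq0.79.
\end{align*}
The average of $\|pv_a\|^2$ over all choices of signs is $\frac1n\sum_j\|pz_j\|^2$.
By Equation \eqref{eq:z}, this average is at least $0.9$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose $d\geq5$, $\ell\geq3$ and $\eta>0$, and let $m=\min\{d,\ell\}$.
Then there is a quantum channel $\Phi$ on $\Md$ with $\nu(\Phi)\leq\ell$ and $\eta(\Phi)\leq\eta$ such that
\begin{align*}
\|\Phi-\Psi\|\geq\frac{1}{100}\min\{1,(m\eta)^{1/3}\}
\end{align*}
for every idempotent quantum channel $\Psi$ on $\Md$.
\end{theorem}
\begin{proof}
Let $n=\min\{\lfloor(d-3)/2\rfloor,\ell-2\}$.
Then $n\geq1$ and $n\geq m/6$.
Put $s=\min\{1/10,(n\eta/4)^{1/3}\}$.
Then $4s^3/n\leq\eta$ and $s\geq\frac{1}{10}\min\{1,(m\eta)^{1/3}\}$.
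Now apply Proposition \ref{prop:example}.
\end{proof}

\begin{remark}
The lower bound holds for the operator norm, so it does not depend on the use of an auxiliary system.
Since every $0$-retraction gives an idempotent channel, the example also shows that the order of $\delta$ in Theorem \ref{thm:rounding} is optimal.
\end{remark}

\section{Trace-Preserving Channels}\label{sec:trace}
In this section, we prove Theorem \ref{thm:main trace} and Theorem \ref{thm:main subfactor}.
The trace is now a faithful invariant state, so the defect can be controlled on the whole space.

\subsection{Approximation by conditional expectations}
\begin{theorem}\label{thm:trace upper}
There is a universal constant $C$ with the following property.
Suppose $\Phi$ is a trace-preserving quantum channel on $\Md$ and $\eta=\eta(\Phi)$.
Then there is a trace-preserving conditional expectation $E$ onto a unital $*$-subalgebra of $\Md$ such that
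\begin{align*}
\|\Phi-E\|_{cb}\leq C(\sqrt{\eta}+d\eta).
\end{align*}
\end{theorem}
\begin{proof}
Let $\varepsilon=C_0\eta$.
As before, we may assume $\eta\leq\eta_0$ and $d\varepsilon\leq1/100$.
We take $(\Delta,\Upsilon)$ from Theorem \ref{thm:Kitaev}, and we use Notation \ref{not:dilation} and the family $\sigma$ of Proposition \ref{prop:bimodule}.

We first replace $\Delta$ by a $*$-homomorphism.
For a unitary $u\in\cB$, put
\begin{align*}
h_u=\one-\Delta(u)^*\Delta(u)=D^*\pi(u)^*q\pi(u)D.
\end{align*}
Then $0\leq h_u\leq\one$, and the Kadison-Schwarz inequality gives $\Upsilon(h_u)\leq2\varepsilon\one$.
Hence $\Tr h_u=\Tr\Phi(h_u)\leq3d\varepsilon$.
Averaging over $u$, we obtain
\begin{align*}
\Tr\big(\overline{q}(\one-\overline{q})\big)=\Tr\big(\overline{q}(\one-q)\big)\leq3d\varepsilon.
\end{align*}
Let $P=\bigoplus_j\one\otimes P_j$ be the spectral projection of $\overline{q}$ for $[0,1/2]$, and let $R=D^*(\one-P)D$.
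Since $\min\{t,1-t\}\leq2t(1-t)$ on $[0,1]$,
\begin{align*}
\Tr(Pq)+\Tr R=\Tr(P\overline{q})+\Tr\big((\one-P)(\one-\overline{q})\big)\leq6d\varepsilon<1.
\end{align*}
The operator $G=D^*P$ satisfies $G^*G=P-PqP$ and $GG^*=\one-R$.
So $G=SU$, where $S=(\one-R)^{1/2}$, $U^*U=P$ and $UU^*=\one$.
Moreover, $\|\one-S\|\leq\|R\|\leq6d\varepsilon$.
The map $\pi_0(a)=U\pi(a)U^*$ is a unital $*$-homomorphism, and
\begin{align*}
\Delta(a)=S\pi_0(a)S+D^*(\one-P)\pi(a)(\one-P)D.
\end{align*}
Hence $\|\Delta-\pi_0\|_{cb}\leq18d\varepsilon$.

We next replace $\Upsilon$.
Since $\one-P_j\leq2Q_j$, we have $\Tr(\sigma_j(\one-P_j))\leq4\varepsilon$.
Let $\sigma_j'=P_j\sigma_jP_j/\Tr(\sigma_jP_j)$.
The states $\sigma_j$ and $\sigma_j'$ have purifications with squared overlap $\Tr(\sigma_jP_j)$, so $\|\sigma_j-\sigma_j'\|_1\leq4\sqrt\varepsilon$.
Define $\Upsilon'(x)=\Gamma_{\sigma'}(U^*xU)$.
Then $\Upsilon'\pi_0=\id$, and
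\begin{align*}
\Gamma_{\sigma'}(DxD^*)=\Gamma_{\sigma'}(G^*xG)=\Upsilon'(SxS).
\end{align*}
By Proposition \ref{prop:bimodule} and Equation \eqref{eq:states}, $\|\Upsilon-\Upsilon'\|_{cb}\leq7\sqrt\varepsilon+12d\varepsilon$.
Therefore $E'=\pi_0\Upsilon'$ satisfies
\begin{align*}
\|\Phi-E'\|_{cb}\leq\beta:=7\sqrt\varepsilon+31d\varepsilon.
\end{align*}

It remains to make $E'$ trace-preserving.
We identify $\cH$ with $\bigoplus_j\mathbb{C}^{k_j}\otimes P_jF_j$ through $U$, and put $m_j=\Tr P_j$ and $f_j=\one\otimes P_j$.
The trace-preserving conditional expectation $E$ onto $\pi_0(\cB)$ is obtained from $E'$ by replacing each $\sigma_j'$ with $P_j/m_j$.
Let $y$ be a self-adjoint contraction on $P_jF_j$, and let $x=\one\otimes y$ in the $j$-th block.
Then $-f_j\leq x\leq f_j$ and $E'(x)=\sigma_j'(y)f_j$.
Hence
\begin{align*}
\big|\Tr(f_j\Phi(x))-\sigma_j'(y)\Tr f_j\big|&\leq\beta\Tr f_j,\\
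\big|\Tr((\one-f_j)\Phi(x))\big|\leq\Tr((\one-f_j)\Phi(f_j))=\Tr f_j-\Tr(f_j\Phi(f_j))&\leq\beta\Tr f_j.
\end{align*}
Since $\Tr\Phi(x)=\Tr x=m_j^{-1}\Tr(y)\Tr f_j$, we obtain $|\sigma_j'(y)-m_j^{-1}\Tr y|\leq2\beta$.
Thus $\|\sigma_j'-P_j/m_j\|_1\leq2\beta$ for all $j$.
By Equation \eqref{eq:states}, $\|\Phi-E\|_{cb}\leq3\beta$.
\end{proof}

\subsection{Bimodule channels from the Jones projection}
Let $\cN\subseteq\cM\subseteq\cM_1$ be the basic construction \cite{Jon83}, with Jones projection $e$, in one of the following two cases:
\begin{enumerate}[(a)]
\item $\cN\subseteq\cM$ is an irreducible subfactor of type II$_1$ with finite index $\mu$.
\item $\cN=\mathbb{C}\one$, $\cM$ is the diagonal subalgebra of $\cM_1=\Md$, $e$ is the projection onto the constant vectors, and $\mu=d$.
\end{enumerate}
Let $\tau$ be the tracial state of $\cM_1$, and let $E_{\cM}$ and $E_{\cN}$ be the $\tau$-preserving conditional expectations.
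In both cases $e$ commutes with $\cN$, $E_{\cM}(e)=\mu^{-1}\one$, and $eae=E_{\cN}(a)e$ for $a\in\cM$.

Moreover, $\mu^{-1}\one$ lies in the $\|\cdot\|_2$-closed convex hull of the projections $u^*eu$, where $u$ runs over the unitaries of $\cM$.
In case (a), the element of minimal $2$-norm in this hull has trace $\mu^{-1}$ and belongs to $\cM'\cap\cM_1=\mathbb{C}\one$.
In case (b), we average over the diagonal unitaries.

For $0<t\leq1$ and $a\in\cM$, we define
\begin{align*}
\Delta_t(a)=(1-t)a+t\big(eae+(\one-e)a(\one-e)\big),\qquad\Phi_t=\Delta_tE_{\cM}.
\end{align*}
Then $\Phi_t$ is a trace-preserving $\cN$-$\cN$-bimodule quantum channel on $\cM_1$.
The channel $\Phi_1$ is $E_{\cM}$ followed by the conditional expectation onto $\{e\}'\cap\cM_1$.

\begin{theorem}\label{thm:Jones}
Suppose $\cN\subseteq\cM\subseteq\cM_1$ is as in (a) or (b), and $0<t\leq1$.
Then $\eta(\Phi_t)\leq4t/\mu$, and every idempotent quantum channel $\Psi$ on $\cM_1$ satisfies
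\begin{align*}
\|\Phi_t-\Psi\|\geq\frac{t}{6}\Big(1-\frac9\mu\Big).
\end{align*}
\end{theorem}
\begin{proof}
For $a\in\cM$, we have $\Delta_t(a)=a-t(ea+ae-2E_{\cN}(a)e)$.
Hence
\begin{align*}
E_{\cM}\Delta_t(a)=a-\frac{2t}{\mu}\big(a-E_{\cN}(a)\big).
\end{align*}
So $\|E_{\cM}\Delta_t-\id\|_{cb}\leq4t/\mu$, and the first claim follows from Remark \ref{rem:defect}.

Let $p$ be the support of $\Psi$ and $r=\|\Phi_t-\Psi\|$.
By Lemma \ref{lem:test} (i),
\begin{align}\label{eq:big support}
\tau(\one-p)=\tau(\Phi_t(\one-p))\leq r.
\end{align}
Let $u\in\cM$ be a unitary.
Put $w=\one-2e$, $y=eu(\one-e)$ and $y'=(\one-e)ue$.
Then $\Delta_t(u)=(1-\frac t2)u+\frac t2wuw$ and $u-wuw=2(y+y')$.
Since $u$ and $wuw$ are unitaries and $y^*y'=0$,
\begin{align*}
\one-\Delta_t(u)^*\Delta_t(u)&=\frac t2\Big(1-\frac t2\Big)(u-wuw)^*(u-wuw)\\
&=t(2-t)(y^*y+y'^*y')\geq t\,y^*y.
\end{align*}
By Lemma \ref{lem:test} (iii), we have $\|yp\|^2\leq\kappa:=5r/t+8/\mu$.
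As $y=ey$, this gives $ypy^*\leq\kappa e$.
Taking the trace,
\begin{align*}
\tau\big((\one-e)p(\one-e)\,u^*eu\big)\leq\kappa/\mu.
\end{align*}
This holds for every $u$, so we may replace $u^*eu$ by $\mu^{-1}\one$.
Together with Equation \eqref{eq:big support}, we obtain
\begin{align*}
1-r-\frac1\mu\leq\tau(p)-\tau(e)\leq\tau\big((\one-e)p(\one-e)\big)\leq\frac{5r}{t}+\frac8\mu.
\end{align*}
Hence $1-9/\mu\leq6r/t$.
\end{proof}

\begin{remark}
Case (b) with $t=1$ already gives a negative answer to the dimension-free question.
The channel $\Phi_1$ takes the diagonal part of a matrix and then deletes the off-diagonal blocks between the constant vectors and their orthogonal complement.
It satisfies $\eta(\Phi_1)\leq4/d$ and $\dist(\Phi_1)\geq(1-9/d)/6$.
\end{remark}

\begin{theorem}\label{thm:trace lower}
There is a universal constant $c_0>0$ with the following property.
Suppose $d\geq2$ and $\eta>0$.
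Then there is a trace-preserving quantum channel $\Phi$ on $\Md$ with $\eta(\Phi)\leq\eta$ and
\begin{align*}
\dist(\Phi)\geq c_0\min\{1,\sqrt\eta+d\eta\}.
\end{align*}
\end{theorem}
\begin{proof}
We first use a trace-preserving variant of Kitaev's qubit example.
Let $s=\min\{1,\sqrt\eta\}/\sqrt2$ and $c=\sqrt{1-s^2}$.
Let $f_1,\ldots,f_d$ be an orthonormal basis, and put $\xi_1=cf_1+sf_2$, $\xi_2=-sf_1+cf_2$ and $\xi_i=f_i$ for $i\geq3$.
The channel
\begin{align*}
\Phi(x)=\sum_{i=1}^d\langle\xi_i,x\xi_i\rangle\,\kb{f_i}{f_i}
\end{align*}
preserves the trace, and $\eta(\Phi)\leq2s^2\leq\eta$ by Remark \ref{rem:defect}.

Suppose $\Psi$ is an idempotent channel and $r=\|\Phi-\Psi\|$.
The element $a=\Psi(\kb{\xi_1}{\xi_1})$ is within $r$ of $a_0=\kb{f_1}{f_1}$.
Let $x=\kb{f_2}{f_1}$.
By Lemma \ref{lem:support} (ii), $\Psi(xa)=\Psi(\Psi(x)a)$, and hence
\begin{align*}
\|\Phi(xa_0)-\Phi(\Phi(x)a_0)\|\leq5r.
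\end{align*}
The diagonal entries of these two matrices at $f_2$ are $-sc$ and $s^3c$.
Therefore $r\geq sc/5\geq\frac1{10}\min\{1,\sqrt\eta\}$.

For $d<18$ this proves the theorem, since $\min\{1,d\eta\}\leq18\min\{1,\sqrt\eta\}$.
For $d\geq18$, we also apply Theorem \ref{thm:Jones} in case (b) with $t=\min\{1,d\eta/4\}$.
This gives $\eta(\Phi_t)\leq\eta$ and $\dist(\Phi_t)\geq t/12\geq\frac1{48}\min\{1,d\eta\}$.
We take whichever of the two channels has the larger distance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BecLub20}
O.~Becker and A.~Lubotzky.
\newblock Group stability and Property (T).
\newblock {\em J. Funct. Anal.}, 278:108298, 2020.

\bibitem{BNPV10}
R.~Blume-Kohout, H.~K. Ng, D.~Poulin, and L.~Viola.
\newblock Information-preserving structures: a general framework for quantum zero-error information.
\newblock {\em Phys. Rev. A}, 82:062306, 2010.

\bibitem{ChoEff77}
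M.-D. Choi and E.~G. Effros.
\newblock Injectivity and operator spaces.
\newblock {\em J. Funct. Anal.}, 24:156--209, 1977.

\bibitem{HJLW24}
L.~Huang, C.~Jiang, Z.~Liu, and J.~Wu.
\newblock Phase group categories of bimodule quantum channels.
\newblock arXiv preprint, November 2024.

\bibitem{ILW08}
B.~Ibinson, N.~Linden, and A.~Winter.
\newblock Robustness of quantum Markov chains.
\newblock {\em Comm. Math. Phys.}, 277:289--304, 2008.

\bibitem{Jon83}
V.~F.~R. Jones.
\newblock Index for subfactors.
\newblock {\em Invent. Math.}, 72:1--25, 1983.

\bibitem{Kit24}
A.~Kitaev.
\newblock Almost-idempotent quantum channels and approximate C$^*$-algebras.
\newblock arXiv:2405.02434.

\bibitem{KSW08}
D.~Kretschmann, D.~Schlingemann, and R.~F. Werner.
\newblock The information-disturbance tradeoff and the continuity of Stinespring's representation.
\newblock {\em IEEE Trans. Inform. Theory}, 54:1708--1717, 2008.

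\bibitem{MGLG16}
K.~Macieszczak, M.~Gu\c{t}\u{a}, I.~Lesanovsky, and J.~P. Garrahan.
\newblock Towards a theory of metastability in open quantum dynamics.
\newblock {\em Phys. Rev. Lett.}, 116:240404, 2016.

\bibitem{PimPop86}
M.~Pimsner and S.~Popa.
\newblock Entropy and index for subfactors.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 19:57--106, 1986.

\bibitem{SBD24}
R.~Salzmann, B.~Bergh, and N.~Datta.
\newblock Robustness of fixed points of quantum channels and application to approximate quantum Markov chains.
\newblock arXiv preprint, 2024.

\end{thebibliography}

\end{document}
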